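\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mld}{mld}

\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\newtheorem*{Ex*}{Example}

\title{Arcs and Jets of Monomials and Andrews-Gordon Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E18, 11P84, 13D40, 12H05}

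\begin{document}

\begin{abstract}
The arc Hilbert-Poincar\'e series of the $n$-fold point is one of Gordon's products. We compute the multigraded Hilbert-Poincar\'e series of the arc space, and of every jet scheme, of an arbitrary monomial hypersurface $x_1^{a_1}\cdots x_d^{a_d}=0$ in characteristic zero. The answers are multiple $q$-series of Andrews-Gordon type. We also characterize, by a minimal log discrepancy, the complex hypersurface singularities for which the same formulas hold.
\end{abstract}

\maketitle

\section{Introduction}

An arc on a hypersurface is a solution of its equation in formal power series, and an $m$-jet is a solution modulo $t^{m+1}$. The coordinate rings $J^0_\infty(X)$ and $J_m^0(X)$ of the spaces of arcs and jets centred at a point $0\in X$ are graded, the coefficient of $t^i$ having weight $i$. Bruschek, Mourtada and Schepers \cite{BMS} proposed their Hilbert-Poincar\'e series as invariants of the singularity. Their main theorem says that for the $n$-fold point $X\colon y^n=0$ in characteristic zero
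\begin{equation}\label{eq:BMS}
\HP_{J_\infty^0(X)}(q)=\cG_{n,n},\qquad\text{where}\quad
\cG_{n,i}:=\prod_{\substack{j\geq 1\\ j\not\equiv 0,\pm i \bmod 2n+1}}\frac{1}{1-q^j}.
\end{equation}
They also treated the reduced normal crossings $x_1\cdots x_d=0$, whose arc equations form a regular sequence. These are the two extreme cases of the hypersurface defined by a monomial
\[ F=x_1^{a_1}\cdots x_d^{a_d},\qquad a_j\geq 1. \]
In this paper we determine the series for all monomials, for arcs as well as for jets of every order. We then find all hypersurface singularities to which the resulting formulas apply.\\

Let $k$ be a field of characteristic zero. We give the coefficient $x_j^{(i)}$ of $t^i$ in $x_j(t)$ the multidegree $u_jq^i$. Then the coordinate rings $J_\infty(X)$ and $J_m(X)$ of the full arc space and of the jet schemes of $X\colon F=0$ have Hilbert-Poincar\'e series in $\Z[[u_1,\ldots,u_d,q]]$. The exponents will enter through
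\[ n=\max_j a_j\qquad\text{and}\qquad V_c=\prod_{j\colon a_j\geq c}u_j\quad (1\leq c\leq n). \]
Write $(a)_N=\prod_{0\leq i<N}(1-aq^i)$ and $\Hh=1/(q)_\infty$. For $M\in\N=\{0,1,\ldots\}$ and $M\leq N\leq\infty$ put
\[ P_V(N,M)=\qbinom{N}{M}\,V^Mq^{M^2-M}\,(Vq^M)_{N-M},\qquad
\qbinom{N}{M}=\frac{(q)_N}{(q)_M(q)_{N-M}}. \]
Throughout the paper $N_0=\infty$, while $N_1,N_2,\ldots$ are in $\N$. We define
\begin{align}
\cK_\infty(V_1,\ldots,V_n)&=\sum_{N_1\geq\cdots\geq N_n=0}\ \prod_{c=1}^nP_{V_c}(N_{c-1},N_c)\label{eq:Kinf}\\
&=(V_1)_\infty\sum_{N_1\geq\cdots\geq N_n=0}\ \prod_{c=1}^{n-1}
\frac{V_c^{N_c}q^{N_c^2-N_c}}{(q)_{N_c-N_{c+1}}}\cdot\frac{(V_{c+1})_{N_c}}{(V_c)_{N_c}}.\label{eq:Kinf2}
\end{align}
For $m\in\N$ we define $\cK_m=\cK_m(V_1,\ldots,V_n)$ by the generating series
\begin{equation}\label{eq:Km}
(1-v)\sum_{m\geq 0}\cK_m\,v^m=1-v^{-n}\sum_{N_1\geq\cdots\geq N_n\geq 1}\frac{1-q^{N_n}}{1-vq^{N_n}}\prod_{c=1}^nP_{vV_c}(N_{c-1},N_c).
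\end{equation}
Only the finitely many terms with $N_1+\cdots+N_n\leq m+n$ contribute to $\cK_m$. Our main result is the following (Theorems~\ref{thm:arcs} and~\ref{thm:jets}).

\begin{Thm*}
For $X\colon x_1^{a_1}\cdots x_d^{a_d}=0$ and every $m\in\N\cup\{\infty\}$,
\[ \HP_{J_m(X)}=\frac{\cK_m(V_1,\ldots,V_n)}{(u_1)_{m+1}\cdots(u_d)_{m+1}}. \]
\end{Thm*}

Replacing $x_j(t)$ by $t\,x_j(t)$ shows that the series of $J^0_\infty(X)$ is obtained by putting all $u_j=q$. For $d=1$ the theorem then gives the sum side of an Andrews-Gordon identity, and we recover \eqref{eq:BMS}. For the plane curve $x^ny^{n-1}=0$ two moduli appear together (Corollary~\ref{cor:examples}):
\[ \HP_{J^0_\infty(X)}(q)=\Hh\cdot\Bigl(\sum_{i=1}^n\cG_{n,i}-\sum_{i=1}^{n-1}\cG_{n-1,i}\Bigr). \]

Now let $X\subset\A^D_\C$ be any hypersurface through the origin. Let $n$ be the largest coefficient, in the divisor $X$, of a component through $0$. Let $e_c$ be the multiplicity at $0$ of the reduced union of the components with coefficient at least $c$. We prove (Theorem~\ref{thm:hypersurfaces}, which also covers jets):

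\begin{Thm*}
The equality
\[ \HP_{J_\infty^0(X)}(q)=\Hh^D\cdot\cK_\infty(q^{e_1},\ldots,q^{e_n}) \]
holds if and only if the minimal log discrepancy $\mld(0;\A^D,X_\red)$ equals $D-e_1$. Otherwise the left hand side is the larger one at the first coefficient where the two sides differ.
\end{Thm*}

The number $D-e_1$ is the log discrepancy of the blowing-up of the origin. The condition depends only on the support of $X$. It holds if the support is smooth, has normal crossings, or is a rational double point, so the results of \cite{BMS} on these singularities extend to arbitrary coefficients. When the condition fails we obtain inequalities only.\\

The problem for monomials goes back to differential algebra, since the arc ideal of $F$ is the differential ideal generated by $F$. Levi \cite{Levi} constructed bases modulo this ideal for $F=x^n$ and $F=x_1x_2$, and Hillman, Mead, O'Keefe and O'Keefe \cite{HMOO} did so for $F=x_1\cdots x_d$. Newton \cite{Newton} singled out the general monomial as a first goal in Ritt's programme of studying special differential ideals, and obtained bases for $x^2y$ and $x^3y$. Mead and Newton \cite{MN} found an infinite sequence of syzygies for $x^ny$. For jets of finite order, Bai, Gorsky and Kivinen \cite{BGK} computed the series of the double point $x^2=0$. We know of no earlier formula for a general monomial, even for arcs and $d=2$.\\

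Our proof uses no Gr\"obner bases. We filter the whole ring of differential polynomials by ideals indexed by partitions, and bound the series of each graded piece from above. The bounds add up to the series of the ring itself, so each of them is attained. For $d=1$ the filtration is a form of the quasi-particle construction of Feigin and Stoyanovsky \cite{FS} and Georgiev \cite{Geo}. The expressions $P_V(N,M)$ are the transition probabilities of the Markov chain in Fulman's proof of the Rogers-Ramanujan identities \cite{Fulman}; here the parameter $V$ changes from step to step. The main new ingredients are a congruence between monomials in two sets of variables (Proposition~\ref{prop:twopoint}), and the fact that the series of all jet schemes of $F$ can be read off from the arcs of $Fy^b$ for large $b$ (Lemma~\ref{lem:transfer}).\\

Section~\ref{sec:arcs} fixes notation and contains three lemmas on arc ideals. The identities between $q$-series that we need are in Section~\ref{sec:partitions}. We treat the arcs of a monomial in Section~\ref{sec:main}, its jets in Section~\ref{sec:jets}, and general hypersurfaces in Section~\ref{sec:hyp}. An appendix (Section~\ref{sec:appendix}) records the facts on regular sequences and log discrepancies that are used.

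\section{Jet schemes and arc spaces of a monomial}\label{sec:arcs}

Let $S=k[x_j^{(i)};1\leq j\leq d,\ i\in\N]$ and $x_j(t)=\sum_ix_j^{(i)}t^i$. For $G\in k[x_1,\ldots,x_d]$ we write
\[ G(t):=G(x_1(t),\ldots,x_d(t))=\sum_{i\geq0}G^{(i)}t^i. \]
We denote by $[G]$ the ideal of $S$ generated by all $G^{(i)}$, and by $[G]_m$ the ideal generated by $G^{(0)},\ldots,G^{(m)}$. For $X\colon F=0$ we have $J_\infty(X)=S/[F]$, and $S/[F]_m$ is the polynomial ring over $J_m(X)$ in the variables $x_j^{(i)}$ with $i>m$. For a multigraded module $W$ we put
\[ K(W):=\HP_W/\HP_S=(u_1)_\infty\cdots(u_d)_\infty\HP_W. \]
So we have to prove that $K(S/[F])=\cK_\infty$ and $K(S/[F]_m)=\cK_m$.

For $1\leq c\leq n$ let $g_c$ be the product of the variables $x_j$ with $a_j\geq c$. For $c>n$ we put $g_c=g_n$ and $V_c=V_n$. Then $g_{c+1}$ divides $g_c$, and $g_c^{(i)}$ has multidegree $V_cq^i$. Finally we set
\[ G_l:=g_1g_2\cdots g_l\qquad(l\geq1),\qquad\text{so that } G_n=F. \]

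\begin{Lem}\label{lem:regular}
Let $N_1\geq N_2\geq\cdots$ be eventually zero. The polynomials $g_c^{(i)}$ with $c\geq1$ and $N_c\leq i<N_{c-1}$ form a regular sequence. Hence the ideal $\mathfrak a_N$ that they generate satisfies
\[ K(S/\mathfrak a_N)=\prod_{c\geq1}(V_cq^{N_c})_{N_{c-1}-N_c}. \]
\end{Lem}

\begin{proof}
Each $i\in\N$ occurs for exactly one index $c=c(i)$. We have $c(i+1)\leq c(i)$, so $g_{c(i)}$ divides $g_{c(i+1)}$. Suppose that $g_{c(i)}^{(i)}$ vanishes at an arc over $\bar k$ for all $i<M$. By induction on $i$ we get $\ord g_{c(i)}(t)\geq i+1$ for $i<M$. Since the $g_c$ are squarefree, it follows that $\sum_j\ord x_j(t)\geq M$. So the zero set of the first $M$ polynomials lies in a finite union of coordinate subspaces of codimension $M$. As they are homogeneous of positive degree, they form a regular sequence.
\end{proof}

\begin{Lem}\label{lem:differences}
Let $W$ be an $S$-module and $\Phi\in W[[z_1,\ldots,z_r]]$. Let $W_p$ be the submodule generated by the coefficients of the terms of $\Phi$ of degree at most $p$ in $z$, with $W_{-1}=0$. Let $g\in k[x_1,\ldots,x_d]$. If $g(z_\alpha)\Phi=0$ for $N$ different indices $\alpha$, then $g^{(i)}W_p\subset W_{p-1}$ for all $i<N$ and $p\geq 0$.
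\end{Lem}

\begin{proof}
Say the indices are $1,\ldots,N$. For $i<N$ consider the divided difference
\[ \sum_{\alpha\leq i+1}\frac{g(z_\alpha)}{\prod_{\beta\leq i+1,\,\beta\neq\alpha}(z_\alpha-z_\beta)}\in S[[z]]. \]
Its constant term is $g^{(i)}$. It annihilates $\Phi$, as we see by clearing denominators, because nonzero elements of $k[z]$ act injectively on $W[[z]]$. Now compare the terms of each degree in $z$.
\end{proof}

Let $\partial$ be the $k$-derivation of $S$ with $\partial x_j^{(i)}=(i+1)x_j^{(i+1)}$. It has multidegree $q$, and $\partial G^{(i)}=(i+1)G^{(i+1)}$ for every $G$.

\begin{Lem}\label{lem:injective}
Let $G$ be a monomial or zero. Then $\partial$ is injective on the part of $S/[G]$ of any ordinary degree $e>0$.
\end{Lem}

\begin{proof}
Define a derivation $\delta$ of $S$ by $\delta x_j(t)=t\,x_j(t)$. For a monomial $G$ we have $\delta G(t)=(\deg G)\,t\,G(t)$, so $\delta$ acts on $S/[G]$. The derivation $\delta\partial-\partial\delta$ fixes each variable, so it is multiplication by $e$ in degree $e$. Suppose that $p\neq0$ has degree $e$ and that $\partial p=0$. Since $\delta$ lowers the weight, there is a smallest $s\geq1$ with $\delta^sp=0$. Then $0=(\delta^s\partial-\partial\delta^s)p=se\,\delta^{s-1}p$, a contradiction.
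\end{proof}

\section{Partitions and the Andrews-Gordon identities}\label{sec:partitions}

For $N\in\N\cup\{\infty\}$ we put
\[ \phi(N)=\frac{1-q^N}{1-vq^N},\qquad\text{where } q^\infty=0. \]
The next proposition describes the first two eigenvectors of Fulman's transition matrix \cite{Fulman}. We include the short proof.

\begin{Prop}\label{prop:markov}
For every $N\in\N\cup\{\infty\}$ we have
\[ \sum_MP_V(N,M)=1\qquad\text{and}\qquad\sum_MP_v(N,M)\,\phi(M)=v\,\phi(N). \]
\end{Prop}

\begin{proof}
Sort the partitions with parts at most $N$ by the side $M$ of their Durfee square, and let $z$ count the parts. This gives
\[ \frac1{(zq)_N}=\sum_M\qbinom NM\frac{z^Mq^{M^2}}{(zq)_M}, \]
which is the first identity with $V=zq$. Next, $\phi(0)=0$, and for $1\leq M\leq N$ we have
\[ \qbinom NM(1-q^M)=(1-q^N)\qbinom{N-1}{M-1},\qquad
\frac{(vq^M)_{N-M}}{1-vq^M}=\frac{(vq^{M+1})_{N-M}}{1-vq^N}. \]
Hence $P_v(N,M)\phi(M)=v\,\phi(N)P_{vq^2}(N-1,M-1)$, and the second identity follows from the first.
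\end{proof}

Applying the first identity $L$ times, we get for any parameters $V_1,\ldots,V_L$
\begin{equation}\label{eq:total}
\sum_{N_1\geq\cdots\geq N_L\geq0}\ \prod_{c=1}^LP_{V_c}(N_{c-1},N_c)=1.
\end{equation}
Let $\lambda=(\lambda_1\geq\cdots\geq\lambda_r)$ be a partition, possibly empty, and let $N_c$ be the number of its parts that are at least $c$. We define
\begin{equation}\label{eq:w}
w_\lambda:=\prod_{c\geq1}P_{V_c}(N_{c-1},N_c)
=\prod_{c\geq1}\frac{V_c^{N_c}q^{N_c^2-N_c}}{(q)_{N_c-N_{c+1}}}\cdot\prod_{c\geq1}(V_cq^{N_c})_{N_{c-1}-N_c}.
\end{equation}

\begin{Cor}\label{cor:total}
The sum of $w_\lambda$ over all partitions is $1$. The sum over the partitions with all parts smaller than $n$ is $\cK_\infty(V_1,\ldots,V_n)$.
\end{Cor}

\begin{proof}
The terms of \eqref{eq:total} with $N_L=0$ are the $w_\lambda$ for which all parts of $\lambda$ are smaller than $L$. Taking $L=n$ gives the second statement. The other terms have order at least $L$ in the variables $u_j$, so letting $L$ tend to infinity gives the first.
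\end{proof}

Let $\cE$ denote the sum over $N_1\geq\cdots\geq N_n\geq 1$ in \eqref{eq:Km}, so that the right hand side of \eqref{eq:Km} is $1-v^{-n}\cE$.

\begin{Cor}\label{cor:asymptotic}
Let $b>n$. With $b$ arguments in $\cK_\infty$, we have modulo $v^{2b}$
\begin{align*}
1-\cK_\infty(vV_1,\ldots,vV_n,v,\ldots,v)&\equiv\frac{1-vq}{1-q}\,v^{b-n}\cE,\\
1-\cK_\infty(v,\ldots,v)&\equiv\frac{1-vq}{1-q}\,v^b.
\end{align*}
\end{Cor}

\begin{proof}
Each left hand side is the sum of the terms with $N_b\geq1$ in \eqref{eq:total}, for $L=b$ and the given parameters. The terms with $N_b\geq2$ are divisible by $v^{2b}$. So modulo $v^{2b}$ we may instead sum over all $N_b\geq0$ with the extra factor $\phi(N_b)/\phi(1)$. Now apply the second identity of Proposition~\ref{prop:markov}, $b-n$ times in the first case and $b$ times in the second.
\end{proof}

The following classical theorem is needed only for rewriting special cases as products. See \cite{And74} and \cite[Chapter 7]{And76}.

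\begin{Thm}[Gordon, Andrews]\label{thm:AG}
Let $1\leq i\leq n$. Let $f$ run over the sequences $(f_1,f_2,\ldots)$ in $\N$, eventually zero, with $f_1<i$ and $f_j+f_{j+1}<n$ for all $j$. Then
\[ \sum_fz^{\sum_jf_j}q^{\sum_jjf_j}=\sum_{N_1\geq\cdots\geq N_n=0}q^{N_i+\cdots+N_{n-1}}\prod_{c=1}^{n-1}\frac{z^{N_c}q^{N_c^2}}{(q)_{N_c-N_{c+1}}}. \]
For $z=1$ both sides equal $\cG_{n,i}$.
\end{Thm}

\section{The arc Hilbert-Poincar\'e series of $x_1^{a_1}\cdots x_d^{a_d}=0$}\label{sec:main}

We order the partitions of all integers lexicographically. Thus $\mu>\lambda$ if the largest integer that occurs with different multiplicities in $\mu$ and $\lambda$ occurs more often in $\mu$. To $\lambda=(\lambda_1,\ldots,\lambda_r)$ we attach the product of ideals $I_\lambda=[G_{\lambda_1}]\cdots[G_{\lambda_r}]$, with $I_\emptyset=S$, and we put
\[ I_{\geq\lambda}=\sum_{\mu\geq\lambda}I_\mu,\qquad I_{>\lambda}=\sum_{\mu>\lambda}I_\mu,\qquad Q_\lambda=I_{\geq\lambda}/I_{>\lambda}. \]

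\begin{Lem}\label{lem:bound}
For every partition $\lambda$ we have $\HP_{Q_\lambda}\leq w_\lambda\HP_S$ coefficientwise.
\end{Lem}

The proof rests on a relation between two of the monomials $G_l$, evaluated at different points. Let $y_1,\ldots,y_d$ be a second set of variables and let $\dd=(x_1-y_1,\ldots,x_d-y_d)\subset k[x,y]$. We first look at two examples. For $F=x^2$ the identity $2xy-x^2-y^2=-(x-y)^2$ shows that, modulo $[x^2]$, the series $x(z_1)x(z_2)$ is divisible by $(z_1-z_2)^2$. For $F=x_1^4x_2^2$ we have $G_1=x_1x_2$ and $G_3=x_1^3x_2^2$, and one checks that
\[ 4\,G_3(x)G_1(y)-(x_2+2y_2)\,G_4(x)-x_2\,G_4(y)\in\dd^2. \]
The general statement is as follows.

\begin{Prop}\label{prop:twopoint}
For $l\geq m\geq1$ we have
\[ G_l(x)\,G_m(y)\in\bigl(G_{l+1}(x),\,G_{l+1}(y)\bigr)+\dd^{2m}. \]
\end{Prop}

\begin{proof}
Put $\xi=g_{l+1}$, and let $\eta_1,\ldots,\eta_s$ be the variables that divide $g_{m+1}$ but not $\xi$. There are integers $b_\nu$ and a monomial $h$ in the remaining variables such that
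\[ G_m=h\,\xi^m\prod_\nu\eta_\nu^m,\qquad G_l=h\,\xi^l\prod_\nu\eta_\nu^{b_\nu},\qquad G_{l+1}=\xi\,G_l. \]
In the Laurent polynomial ring $\Lambda=k[x^{\pm1},y^{\pm1}]$ we consider
\[ t_0=\frac{\xi(x)}{\xi(y)},\qquad t_\nu=t_0\,\frac{\eta_\nu(x)}{\eta_\nu(y)}\quad(1\leq\nu\leq s),\qquad t_{s+1}=1. \]
We define integers $A_0,\ldots,A_{s+1}$ by
\[ A_\nu=m-b_\nu\quad(1\leq\nu\leq s),\qquad A_0+\cdots+A_s=m-1-l,\qquad A_{s+1}=l+m. \]
Their sum is $2m-1$. Expanding in $\Lambda[[\tau]]$, let $E^+$ be the coefficient of $\tau^m$ in $\prod_i(1+\tau t_i)^{A_i}$, and let $E^-$ be the coefficient of $\tau^{m-1}$ in $\prod_i(\tau+t_i)^{A_i}$.

\smallskip
\textit{Step 1. We have $E^+\equiv E^-$ modulo $\dd^{2m}\Lambda$.}

We compute over $\Lambda/\dd^{2m}\Lambda$. All $t_i-1$ lie in $\dd\Lambda$, so
\[ \prod_i\bigl(1+w(t_i-1)\bigr)^{A_i}=\sum_{j=0}^{2m-1}c_jw^j \]
is a polynomial in $w$ of degree less than $2m$. Substitute $w=\tau/(1+\tau)$, respectively $w=1/(1+\tau)$, and multiply by $(1+\tau)^{2m-1}$. This gives
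\[ \prod_i(1+\tau t_i)^{A_i}=\sum_jc_j\tau^j(1+\tau)^{2m-1-j},\qquad
\prod_i(\tau+t_i)^{A_i}=\sum_jc_j(1+\tau)^{2m-1-j}. \]
The exponents $2m-1-j$ are nonnegative. Hence $E^+$ and $E^-$ both become $\sum_{j=0}^mc_j\binom{2m-1-j}{m-1}$.

\smallskip
\textit{Step 2. Clearing denominators.}

By definition $E^+-\binom{l+m}{m}$ is a linear combination of monomials in $t_0,\ldots,t_s$ of degree between $1$ and $m$. Such a monomial is a fraction whose numerator is divisible by $\xi(x)$ and whose denominator divides $G_m(y)$. Therefore
\begin{equation}\label{eq:plus}
G_l(x)G_m(y)E^+\in\binom{l+m}{m}G_l(x)G_m(y)+G_{l+1}(x)\,k[x,y].
\end{equation}
Next, $E^-$ is the product of $\prod_it_i^{A_i}$ and a polynomial of degree at most $m-1$ in $t_0^{-1},\ldots,t_s^{-1}$. The denominators in this polynomial divide $G_m(x)/\xi(x)$. By the choice of the $A_i$,
\[ G_l(x)G_m(y)\prod_it_i^{A_i}=G_{l+1}(y)\,\frac{G_m(x)}{\xi(x)}. \]
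Therefore
\begin{equation}\label{eq:minus}
G_l(x)G_m(y)E^-\in G_{l+1}(y)\,k[x,y].
\end{equation}
By Step 1 the polynomial $G_l(x)G_m(y)(E^+-E^-)$ lies in $\dd^{2m}\Lambda\cap k[x,y]$. This intersection is $\dd^{2m}$, because $\dd^{2m}$ is $\dd$-primary and $\dd$ contains no monomial. Since $\binom{l+m}{m}\neq0$ in $k$, the proposition follows from \eqref{eq:plus} and \eqref{eq:minus}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bound}]
Let $\lambda=(\lambda_1\geq\cdots\geq\lambda_r)$, and let $N_c$ be as in \eqref{eq:w}. The $S$-module $Q_\lambda\subset S/I_{>\lambda}$ is generated by the coefficients of
\[ \Gamma=G_{\lambda_1}(z_1)\cdots G_{\lambda_r}(z_r)\in Q_\lambda[[z_1,\ldots,z_r]]. \]

\textit{Step 1. The series $\Gamma$ is divisible by $\Delta=\prod_{\alpha<\beta}(z_\alpha-z_\beta)^{2\lambda_\beta}$.}

Fix $\alpha<\beta$. In Proposition~\ref{prop:twopoint} take $l=\lambda_\alpha$ and $m=\lambda_\beta$, substitute $x_j(z_\alpha)$ for $x_j$ and $x_j(z_\beta)$ for $y_j$, and multiply by the other $r-2$ factors of $\Gamma$. The terms containing $G_{l+1}$ have their coefficients in $I_\mu$, where $\mu$ arises from $\lambda$ by replacing the two parts $l,m$ by the single part $l+1$. We have $\mu>\lambda$. The elements of $\dd$ become multiples of $z_\alpha-z_\beta$. So $\Gamma$ is divisible by $(z_\alpha-z_\beta)^{2\lambda_\beta}$ in $(S/I_{>\lambda})[[z]]$.

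Write the part of $\Gamma$ of a given degree in $z$ as $\sum_i\gamma_i(z)\,p_i$, with $\gamma_i\in k[z]$ and $k$-linearly independent $p_i\in Q_\lambda$. Each $\gamma_i$ is divisible by the pairwise coprime polynomials $(z_\alpha-z_\beta)^{2\lambda_\beta}$, hence by $\Delta$. Thus $\Gamma=\Delta\Phi$ for a unique $\Phi\in Q_\lambda[[z]]$, and the coefficients of $\Phi$ generate $Q_\lambda$.

\smallskip
\textit{Step 2. Counting generators.}

Both $\Gamma$ and $\Delta$ are invariant under permuting variables $z_\alpha$ that belong to equal parts. Hence so is $\Phi$. The ring of invariant polynomials has Hilbert-Poincar\'e series $\prod_c1/(q)_{N_c-N_{c+1}}$, and
\[ \deg\Delta=2\sum_\beta(\beta-1)\lambda_\beta=\sum_c(N_c^2-N_c). \]
Expand $\Phi$ in a homogeneous basis of the invariants. The coefficient of a basis element of degree $p$ has multidegree $q^{p+\deg\Delta}\prod_cV_c^{N_c}$. These coefficients generate $Q_\lambda$, and the sum of their multidegrees is
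\begin{equation}\label{eq:generators}
\prod_{c\geq1}\frac{V_c^{N_c}q^{N_c^2-N_c}}{(q)_{N_c-N_{c+1}}}.
\end{equation}

\smallskip
\textit{Step 3. Relations.}

Let $W_p\subset Q_\lambda$ be the submodules attached to $\Phi$ in Lemma~\ref{lem:differences}. Adding a part $1$ makes $\lambda$ larger, so every $g_1^{(i)}$ annihilates $Q_\lambda$. Now let $c\geq2$ and $\alpha\leq N_{c-1}$. Then $\lambda_\alpha+1\geq c$, so $g_cG_{\lambda_\alpha}$ is a multiple of $G_{\lambda_\alpha+1}$. Increasing a part makes $\lambda$ larger, so $g_c(z_\alpha)\Gamma=0$, and hence $g_c(z_\alpha)\Phi=0$. By Lemma~\ref{lem:differences} we get $g_c^{(i)}W_p\subset W_{p-1}$ for $i<N_{c-1}$.

So $W_p/W_{p-1}$ is a module over the ring $S/\mathfrak a_N$ of Lemma~\ref{lem:regular}. It is generated by the coefficients of the basis elements of degree $p$. Summing over $p$, we see that $\HP_{Q_\lambda}$ is at most the product of \eqref{eq:generators} and $\HP_{S/\mathfrak a_N}$. By Lemma~\ref{lem:regular} and \eqref{eq:w} this product is $w_\lambda\HP_S$.
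\end{proof}

\begin{Thm}\label{thm:arcs}
For every monomial $F$ we have $K(S/[F])=\cK_\infty(V_1,\ldots,V_n)$.
\end{Thm}

\begin{proof}
The ideal $I_\lambda$ has no nonzero elements of ordinary degree less than $\lambda_1+\cdots+\lambda_r$. So in each multidegree the ideals $I_{\geq\lambda}$ form a finite filtration from $S$ to $0$. By Lemma~\ref{lem:bound} and Corollary~\ref{cor:total},
\[ \HP_S=\sum_\lambda\HP_{Q_\lambda}\leq\sum_\lambda w_\lambda\HP_S=\HP_S. \]
Hence $K(Q_\lambda)=w_\lambda$ for every $\lambda$. Since $G_n=F$ divides $G_l$ for $l\geq n$, we have $[F]=I_{\geq(n)}$. The partitions smaller than $(n)$ are those with all parts smaller than $n$. The second statement of Corollary~\ref{cor:total} completes the proof.
\end{proof}

\begin{Rem}
Since equality holds in Lemma~\ref{lem:bound}, each $W_p/W_{p-1}$ is a free module over $S/\mathfrak a_N$. Thus the arc algebra of a monomial is built from explicit complete intersections, and each summand of \eqref{eq:Kinf} belongs to a subquotient of it.
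\end{Rem}

\section{The jet Hilbert-Poincar\'e series}\label{sec:jets}

We deduce the series of the jet schemes from Theorem~\ref{thm:arcs}, applied to a monomial with one more variable $y$. Let $\widetilde S=S[y_0,y_1,\ldots]$, where $y_i=\partial^iy_0=i!\,y^{(i)}$ has multidegree $vq^i$. For $b>n$ we consider the ideals $[Fy^b]\subset[y^b]$ of $\widetilde S$ and their quotient
\[ T=[y^b]/[Fy^b]. \]
By Theorem~\ref{thm:arcs} and Corollary~\ref{cor:asymptotic} we have, modulo $v^{2b}$,
\begin{align}
(1-q)\HP_{[y^b]}&\equiv v^b(1-vq)\HP_{\widetilde S},\label{eq:yb}\\
(1-q)\HP_T&\equiv v^b(1-vq)(1-v^{-n}\cE)\HP_{\widetilde S}.\label{eq:T}
\end{align}
By Lemma~\ref{lem:injective} the left hand sides are the series of $[y^b]/\partial[y^b]$ and of $T/\partial T$. We now compute the second one in another way.

\begin{Lem}\label{lem:transfer}
Modulo $v^{2b}$ we have
\[ \HP_{T/\partial T}\equiv\frac{v^b}{(vq^2)_\infty}\sum_{m\geq0}v^m\HP_{S/[F]_m}. \]
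\end{Lem}

\begin{proof}
Let $\pi\colon\widetilde S\to[y^b]/\partial[y^b]$ send $p$ to the class of $p\,y_0^b$. For $h\in[y^b]$ we have $p\,\partial^ih\equiv(-1)^i(\partial^ip)h$ modulo $\partial[y^b]$. Taking $h=y_0^b$ shows that $\pi$ is surjective. Taking $h=F^{(0)}y_0^b$ shows that the image of $[Fy^b]$ in $[y^b]/\partial[y^b]$ is $\pi(F^{(0)}\widetilde S)$. The quotient by this image is $T/\partial T$.

\smallskip
\textit{Step 1. Elimination of $y_1$.}

The subring $S'=S[y_2,y_3,\ldots]$ is stable under $\partial$. We define a homogeneous $k$-linear map $\rho\colon\widetilde S\to S'[y_0]$ by induction on the degree in $y_1$. It is the identity on $S'[y_0]$, and for $p\in S'$ and $i,j\geq0$ it satisfies
\begin{equation}\label{eq:rho}
(b+1+i)\,\rho(y_0^iy_1^{j+1}p)+j\,\rho(y_0^{i+1}y_1^{j-1}y_2p)+\rho(y_0^{i+1}y_1^j\,\partial p)=0,
\end{equation}
the middle term being absent if $j=0$. Expanding $\partial(y_0^{b+1+i}y_1^jp)$ shows that $\pi$ satisfies the same relation. Hence $\pi=\pi\circ\rho$, and the restriction of $\pi$ to $S'[y_0]$ is surjective. The series of $S'[y_0]$ is $(1-vq)\HP_{\widetilde S}$, so by \eqref{eq:yb} this restriction is bijective on the parts of $v$-degree less than $b$. Therefore, modulo $v^{2b}$, the series of $T/\partial T$ is $v^b$ times that of $S'[y_0]/Z$, where $Z:=\rho(F^{(0)}\widetilde S)$. It remains to determine $Z$.

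\smallskip
\textit{Step 2. We have $Z=\bigoplus_{m\geq0}y_0^m\,[F]_mS'$.}

Note that
\begin{equation}\label{eq:derive}
[F]_{m+1}S'=[F]_mS'+\partial\bigl([F]_mS'\bigr).
\end{equation}
Induction on $j$, using \eqref{eq:rho} and \eqref{eq:derive}, shows that $\rho$ maps $y_0^iy_1^j[F]_iS'$ into $\bigoplus_my_0^m[F]_mS'$ for all $i,j$. This gives one inclusion.

For the other one we prove by induction on $m$ that
\[ \rho\bigl(y_0^iy_1^j\,[F]_mS'\bigr)\subset Z\qquad\text{for all } i\geq m,\ j\geq0. \]
For $m=0$ this is the definition of $Z$. Assume it for $m$, and let $p\in[F]_mS'$ and $i\geq m$. The first two terms of \eqref{eq:rho} lie in $Z$, and hence so does the third. Together with \eqref{eq:derive} this proves the statement for $m+1$. The case $i=m$, $j=0$ is the required inclusion.

We conclude that $S'[y_0]/Z=\bigoplus_my_0^m\,(S/[F]_m)[y_2,y_3,\ldots]$, and the lemma follows.
\end{proof}

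\begin{Thm}\label{thm:jets}
For every monomial $F$ and every $m\in\N$ we have $K(S/[F]_m)=\cK_m(V_1,\ldots,V_n)$.
\end{Thm}

\begin{proof}
Compare Lemma~\ref{lem:transfer} with \eqref{eq:T}, and divide by $v^b(1-vq)\HP_{\widetilde S}$. Since $\HP_{\widetilde S}=\HP_S/(v)_\infty$, we obtain
\[ (1-v)\sum_{m\geq0}K(S/[F]_m)\,v^m\equiv1-v^{-n}\cE\pmod{v^b}. \]
Neither side depends on $b$, which may be arbitrarily large. So the two sides are equal, and we conclude by \eqref{eq:Km}.
\end{proof}

\begin{Ex*}
For $n=2$ and $U=V_1V_2$, formula \eqref{eq:Km} gives
\[ \cK_0=1-U,\quad\cK_1=\cK_0-qU(1-V_1),\quad\cK_2=\cK_1-q^2U(1-V_1-qU+qV_1^2). \]
For $F=x^2$, where $V_1=V_2=u$, these values agree with \cite{BGK}. For $F=x_1^2x_2$ the last two terms in the bracket no longer cancel.
\end{Ex*}

\section{General hypersurfaces}\label{sec:hyp}

In this section $k=\C$. Let $X\subset\A^D$ be a hypersurface through the origin. We write its equation as
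\[ f=h_0\,h_1^{a_1}\cdots h_d^{a_d}\in\C[y_1,\ldots,y_D], \]
where $h_0(0)\neq0$ and $h_1,\ldots,h_d$ are pairwise coprime irreducible polynomials of multiplicities $\mu_j\geq1$ at $0$. We put
\[ n=\max_ja_j,\qquad e_c=\sum_{j\colon a_j\geq c}\mu_j,\qquad e=e_1+\cdots+e_n. \]
So $e_1$ and $e$ are the multiplicities of $X_\red$ and $X$ at $0$. We keep the notation $F$ and $S$ for these exponents $a_j$.

Let $R=\C[y_s^{(i)};1\leq s\leq D,\ i\geq1]$ and $y_s(t)=\sum_{i\geq1}y_s^{(i)}t^i$. We define a homomorphism $\varphi\colon S\to R$ by
\[ h_j(y_1(t),\ldots,y_D(t))=t^{\mu_j}\sum_{i\geq0}\varphi(x_j^{(i)})\,t^i. \]
It is graded if $x_j^{(i)}$ is given weight $\mu_j+i$. This amounts to putting $u_j=q^{\mu_j}$, and hence $V_c=q^{e_c}$. Up to a unit of $R[[t]]$, the series $f(y(t))$ equals $t^e\varphi(F(t))$. Therefore, for $m\geq e$,
\begin{equation}\label{eq:basechange}
J^0_\infty(X)=R\otimes_SS/[F],\qquad J_m^0(X)[y_s^{(i)};i>m]=R\otimes_SS/[F]_{m-e}.
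\end{equation}
Our formulas thus carry over to $X$ if $R$ is free over $S$. To prove the converse we need one more property of monomials.

\begin{Lem}\label{lem:socle}
For every $\nu\geq1$ there is a nonzero element of $S/[F]$ that is annihilated by all $x_j^{(i)}$ with $i<\nu$.
\end{Lem}

\begin{proof}
Consider
\[ \Psi=\prod_{j=1}^d\prod_{\alpha=1}^\nu(F/x_j)(z_{j,\alpha})\in(S/[F])[[z]]. \]
We have $x_j(z_{j,\alpha})\Psi=0$ for all $j,\alpha$. If $\Psi\neq0$, then by Lemma~\ref{lem:differences} a nonzero coefficient of lowest degree in $z$ has the required property.

To see that $\Psi\neq0$, write the $d\nu$ monomials $F/x_j$ in $\Psi$ as products of variables, and index all these factors by a set $\Omega$. Let $x_{j(\omega)}$ be the factor with index $\omega$. The set $\Omega$ is divided into $d\nu$ blocks of size $\deg F-1$. Put
\[ \Theta(w)=\sum_\sigma\ \prod_{\{\omega,\omega'\}}(w_{\sigma(\omega)}-w_{\sigma(\omega')})^2. \]
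Here $\sigma$ runs over the permutations of $\Omega$ that preserve $\omega\mapsto j(\omega)$, and the product is over the pairs of elements in different blocks. As $\Theta$ is invariant under these permutations, there is a linear form $\ell$ on the part of $S$ of $u$-degree $\prod_\omega u_{j(\omega)}$ such that
\[ \ell\Bigl(\prod_{\omega\in\Omega}x_{j(\omega)}(w_\omega)\Bigr)=\Theta(w). \]
In this $u$-degree, $[F]$ is spanned by the coefficients of series obtained from the product on the left by equating $\deg F$ suitable variables $w_\omega$. Any $\deg F$ elements of $\Omega$ meet two blocks, so every summand of $\Theta$ vanishes under such a substitution. Hence $\ell$ vanishes on $[F]$. Finally, $\ell(\Psi)$ is obtained from $\Theta$ by equating the variables within each block. It is a sum of squares of polynomials with integer coefficients, and the summand for $\sigma=\mathrm{id}$ is nonzero. So $\ell(\Psi)\neq0$.
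\end{proof}

\begin{Thm}\label{thm:hypersurfaces}
The following are equivalent:
\begin{itemize}
\item[(1)] $\HP_{J_\infty^0(X)}(q)=\Hh^D\cdot\cK_\infty(q^{e_1},\ldots,q^{e_n})$;
\item[(2)] $\HP_{J_m^0(X)}(q)=(q)_m^{-D}\cdot\cK_{m-e}(q^{e_1},\ldots,q^{e_n})$ for all integers $m\geq e$;
\item[(3)] the elements $\varphi(x_j^{(i)})$ form a regular sequence in $R$;
\item[(4)] $\mld(0;\A^D,X_\red)=D-e_1$.
\end{itemize}
If they fail, the first nonzero coefficient of
\begin{equation}\label{eq:difference}
\HP_{J_\infty^0(X)}(q)-\Hh^D\cdot\cK_\infty(q^{e_1},\ldots,q^{e_n})
\end{equation}
is positive. If $e_1\leq D$, all coefficients of \eqref{eq:difference} are nonnegative.
\end{Thm}

\begin{proof}
If (3) holds, then $R$ is free over $S$ by Lemma~\ref{lem:app_regular}, and (2) follows from \eqref{eq:basechange} and Theorem~\ref{thm:jets}. By Theorems~\ref{thm:arcs} and~\ref{thm:jets}, the two sides of (2) converge $q$-adically to the two sides of (1). So (2) implies (1).

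\smallskip
\textit{Step 1. Condition (1) implies (3).}

Put $W=S/[F]$ and $B=R\otimes_\C W$, and let $\theta_{j,i}=\varphi(x_j^{(i)})\otimes1-1\otimes x_j^{(i)}$. The quotient of $B$ by all $\theta_{j,i}$ is $J_\infty^0(X)$. By Theorem~\ref{thm:arcs},
\[ \HP_B\cdot\prod_{j,i}(1-q^{\mu_j+i})=\Hh^D\cdot\cK_\infty(q^{e_1},\ldots,q^{e_n}). \]
So by Lemma~\ref{lem:app_regular} the series \eqref{eq:difference} is zero or has a positive first nonzero coefficient, and it is zero only if the $\theta_{j,i}$ form a regular sequence in $B$. Suppose that they do. Then so do those with $i<\nu$, for any $\nu$. By Lemmas~\ref{lem:socle} and~\ref{lem:app_tor}, the ring $R$ is free over $\C[x_j^{(i)};i<\nu]$ for every $\nu$. This gives (3).

\smallskip
\textit{Step 2. Conditions (3) and (4) are equivalent.}

Blowing up the origin shows that $\mld(0;\A^D,X_\red)\leq D-e_1$. This minimal log discrepancy is nonnegative or $-\infty$ (for $D=1$ it is $0$). So (4) means that $e_1\leq D$ and $\mld(0;\A^D,X_\red)\geq D-e_1$. The set $C(m_1,\ldots,m_d)$ of Theorem~\ref{thm:EMY} has codimension
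\[ D+\operatorname{ht}\bigl(\varphi(x_j^{(i)});\ 1\leq j\leq d,\ i<m_j-\mu_j\bigr). \]
Assume (4) and take $m_j=\mu_j+\nu$. Theorem~\ref{thm:EMY} shows that the $d\nu$ homogeneous elements $\varphi(x_j^{(i)})$, $i<\nu$, generate an ideal of height $d\nu$. So they form a regular sequence, and (3) holds.

Assume (3). The $e_1$ elements $\varphi(x_j^{(i)})$ with $i<\mu_j$ lie in the ideal $(y_1^{(1)},\ldots,y_D^{(1)})$, so $e_1\leq D$. Moreover, the above codimension is
\[ D+\sum_j\max(m_j-\mu_j,0)\geq D-e_1+\sum_jm_j. \]
Hence (4) follows from Theorem~\ref{thm:EMY}.

\smallskip
\textit{Step 3. The case $e_1\leq D$.}

Choose squarefree monomials $h_j'$ of degree $\mu_j$ in disjoint sets of the variables $y_s$. For $\epsilon\in\C$ define $\varphi_\epsilon$ like $\varphi$, with $(1-\epsilon)h_j+\epsilon h_j'$ in place of $h_j$. For a homogeneous ideal $I\subset S$, each coefficient of $\HP_{R/\varphi_\epsilon(I)R}$ takes its minimal value for all but finitely many $\epsilon$. Choose $\epsilon$ such that all coefficients are minimal, both for $I=[F]$ and for the ideal generated by the variables of $S$. The elements $\varphi_1(x_j^{(i)})$ form a regular sequence, by Lemma~\ref{lem:regular} applied to each $h_j'$ with $N_1=0$. By minimality and Lemma~\ref{lem:app_regular}, so do the $\varphi_\epsilon(x_j^{(i)})$. Hence $R$ is free over $S$ via $\varphi_\epsilon$, and $R/\varphi_\epsilon([F])R$ has the series $\Hh^D\cK_\infty(q^{e_1},\ldots,q^{e_n})$. By minimality again, this series is coefficientwise at most that of $R/\varphi_0([F])R=J_\infty^0(X)$.
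\end{proof}

\subsection{Examples and Gordon's products}
In some cases Theorem~\ref{thm:AG} turns our sums into products. The first case below is the main theorem of \cite{BMS}.

\begin{Cor}\label{cor:examples}
The series $\HP_{J^0_\infty(X)}(q)$ equals
\begin{itemize}
\item[(1)] $\cG_{n,n}$ for $X=\{x^n=0\}\subset\A^1$;
\item[(2)] $\Hh\,\cG_{n,1}/(1-q)$ for $X=\{x^ny^n=0\}\subset\A^2$;
\item[(3)] $\Hh^2\,\cG_{n,1}/(1-q)$ for $X=\{h^n=0\}\subset\A^3$, if $h=0$ has a rational double point at the origin;
\item[(4)] $\Hh\,\bigl(\sum_{i=1}^n\cG_{n,i}-\sum_{i=1}^{n-1}\cG_{n-1,i}\bigr)$ for $X=\{x^ny^{n-1}=0\}\subset\A^2$, $n\geq2$.
\end{itemize}
\end{Cor}

\begin{proof}
Condition (3) of Theorem~\ref{thm:hypersurfaces} is clear for monomials. For a rational double point it is proved in \cite[Section 3]{BMS}. In case (1) all $V_c$ equal $q$, and in cases (2) and (3) all $V_c$ equal $q^2$. These cases follow from \eqref{eq:Kinf2} and Theorem~\ref{thm:AG}, with $i=n$ and $i=1$ respectively.

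In case (4) we have $V_1=\cdots=V_{n-1}=q^2$ and $V_n=q$. Putting $M_c=N_c+1$ for $c<n$ in \eqref{eq:Kinf2}, we find
\[ \cK_\infty=(q)_\infty\sum_{M_1\geq\cdots\geq M_{n-1}\geq1}\frac{q^{\sum_c(M_c^2-M_c)}}{(q)_{M_1-M_2}\cdots(q)_{M_{n-2}-M_{n-1}}(q)_{M_{n-1}}}. \]
The sum is $\Sigma_n-\Sigma_{n-1}$, where $\Sigma_n$ denotes the series of Theorem~\ref{thm:AG} for $i=n$ and $z=q^{-1}$. In $\Sigma_n$ a sequence $f$ is counted with $q^{f_2+2f_3+\cdots}$. If $f_1=n-i$, the remaining conditions are $f_2<i$ and $f_j+f_{j+1}<n$ for $j\geq2$, so these sequences contribute $\cG_{n,i}$. Hence $\Sigma_n=\sum_{i=1}^n\cG_{n,i}$.
\end{proof}

\section{Appendix: regular sequences and log discrepancies}\label{sec:appendix}

Here all algebras and modules are $\N$-graded with finite-dimensional graded pieces. The first lemma is standard for finite sequences, see \cite{Stanley}.

\begin{Lem}\label{lem:app_regular}
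Let $\theta_1,\theta_2,\ldots$ be homogeneous elements of an algebra $B\neq 0$, of positive weights $w_i$ tending to infinity. The series
\[ \HP_{B/(\theta_1,\theta_2,\ldots)}-\HP_B\cdot\prod_i(1-q^{w_i}) \]
is zero if the sequence is regular, and has a positive first nonzero coefficient otherwise. In particular, regularity does not depend on the order. If the sequence is regular, then $B$ is free over the polynomial ring $k[\theta_1,\theta_2,\ldots]$.
\end{Lem}

\begin{proof}
Let $B_i=B/(\theta_1,\ldots,\theta_i)$, and let $A_i$ be the annihilator of $\theta_i$ in $B_{i-1}$. Then $\HP_{B_i}=(1-q^{w_i})\HP_{B_{i-1}}+q^{w_i}\HP_{A_i}$. So the series in question is $\sum_iq^{w_i}\HP_{A_i}\prod_{l>i}(1-q^{w_l})$, and every nonzero summand has a positive first nonzero coefficient. Homogeneous lifts of a basis of $B/(\theta_1,\theta_2,\ldots)$ generate $B$ over the polynomial ring. In the regular case the equality of series shows that they do so freely.
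\end{proof}

\begin{Lem}\label{lem:app_tor}
Let $R$ and $W$ be modules over $P=k[\zeta_1,\ldots,\zeta_s]$, where the variables have positive weights. Assume that the elements $\zeta_i\otimes1-1\otimes\zeta_i$ form a regular sequence on $R\otimes_kW$, and that some nonzero $\omega\in W$ is annihilated by all $\zeta_i$. Then $R$ is free over $P$.
\end{Lem}

\begin{proof}
The Koszul complex of the given sequence computes $\operatorname{Tor}^P(R,W)$, so $\operatorname{Tor}_p^P(R,W)=0$ for $p>0$. Let $L_\bullet$ be a minimal graded free resolution of $R$. It has finite length $p\leq s$. If $p>0$ and $\varepsilon$ is a basis element of $L_p$, then $\varepsilon\otimes\omega$ is a cycle in $L_p\otimes_PW$ by minimality. It is not a boundary, since $L_{p+1}=0$. This contradiction shows that $p=0$.
\end{proof}

The minimal log discrepancy $\mld(0;\A^D,Y)$ of a divisor $Y$ is the infimum of $1+\ord_E(K_{A'/\A^D})-\ord_E(Y)$, taken over the prime divisors $E$ with centre $0$ on smooth varieties $A'$ that are proper and birational over $\A^D$. We use the following special case of a theorem of Ein, Musta\c{t}\u{a} and Yasuda.

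\begin{Thm}[Theorem 2.6 in \cite{EMY}]\label{thm:EMY}
Let $Y$ be the sum of the divisors $h_j=0$, $1\leq j\leq d$, in $\A^D_\C$, and let $\tau\geq0$. Let $C(m_1,\ldots,m_d)$ be the set of arcs $\gamma$ on $\A^D$ with $\gamma(0)=0$ and $\ord h_j(\gamma(t))\geq m_j$ for all $j$. Then $\mld(0;\A^D,Y)\geq\tau$ if and only if, for all $(m_1,\ldots,m_d)\in\N^d$, this set has codimension at least $\tau+\sum_jm_j$ in the arc space of $\A^D$.
\end{Thm}

\begin{thebibliography}{HMOO66}

\bibitem[And74]{And74} G.~E. Andrews, An analytic generalization of the Rogers-Ramanujan identities for odd moduli, \emph{Proc. Nat. Acad. Sci. U.S.A.} 71 (1974), 4082--4085.

\bibitem[And76]{And76} G.~E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem[BGK20]{BGK} Y.~Bai, E.~Gorsky and O.~Kivinen, Quadratic ideals and Rogers-Ramanujan recursions, \emph{Ramanujan J.} 52 (2020), 67--89; arXiv:1805.01593.

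\bibitem[BMS13]{BMS} C.~Bruschek, H.~Mourtada and J.~Schepers, Arc spaces and the Rogers-Ramanujan identities, \emph{Ramanujan J.} 30 (2013), 9--38; arXiv:1101.4950.

\bibitem[EMY03]{EMY} L.~Ein, M.~Musta\c{t}\u{a} and T.~Yasuda, Jet schemes, log discrepancies and inversion of adjunction, \emph{Invent. Math.} 153 (2003), 519--535; arXiv:math/0209392.

\bibitem[FS93]{FS} B.~L. Feigin and A.~V. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem[Ful01]{Fulman} J.~Fulman, A probabilistic proof of the Rogers-Ramanujan identities, \emph{Bull. London Math. Soc.} 33 (2001), 397--407; arXiv:math/0001078.

\bibitem[Geo96]{Geo} G.~Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace, \emph{J. Pure Appl. Algebra} 112 (1996), 247--286.

\bibitem[HMOO66]{HMOO} A.~P. Hillman, D.~G. Mead, K.~B. O'Keefe and E.~S. O'Keefe, Ideals generated by products, \emph{Proc. Amer. Math. Soc.} 17 (1966), 717--719.

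\bibitem[Lev42]{Levi} H.~Levi, On the structure of differential polynomials and on their theory of ideals, \emph{Trans. Amer. Math. Soc.} 51 (1942), 532--568.

\bibitem[MN74]{MN} D.~G. Mead and M.~E. Newton, Syzygies in $[y^pz]$, \emph{Proc. Amer. Math. Soc.} 43 (1974), 301--305.

\bibitem[New71]{Newton} M.~E. Newton, The differential ideals $[y^pz]$, \emph{Proc. Amer. Math. Soc.} 30 (1971), 229--234.

\bibitem[Sta78]{Stanley} R.~P. Stanley, Hilbert functions of graded algebras, \emph{Adv. Math.} 28 (1978), 57--83.

\end{thebibliography}

\end{document}
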